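\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sess}{\mathcal{S}_{\mathrm{ess}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MS}{\operatorname{SS}}
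\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cHom}{\mathcal{H}om}

\title{Lagrangian cobordism and area of projection \\ in Tamarkin category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the interleaving distance between the two sides of an exact Lagrangian cobordism in a cotangent bundle by the area of its projection to the plane. Earlier bounds use the shadow, which also counts the holes of the projection. Our bound is optimal and holds, for any number of conical ends, in the circle-valued Tamarkin category. In the ordinary Tamarkin category it suffices to add the holes around which the cobordism winds, and these cannot be omitted. We deduce a Lagrangian intersection inequality with a sharp threshold. For closed ends we prove, with no assumption on the Maslov class, that a connected exact cobordism has exactly two ends, and that their spectral distance is at most the area of the projection.
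\end{abstract}

\section{Introduction}

A Lagrangian cobordism in the sense of Arnol'd \cite{Arnold} projects to a subset of the plane. Cornea--Shelukhin \cite{CS} measured it by its \emph{shadow}, the area of this subset with all holes filled in. Biran--Cornea--Shelukhin \cite{BCS} showed that a cobordism of small shadow forces Lagrangian intersections.

In cotangent bundles, Asano--Ike--Li \cite{AIL} studied the shadow by the microlocal theory of sheaves \cite{KS,Tam}. They attached an iterated cone in the Tamarkin category to each side of an exact cobordism, and bounded the interleaving distance of the two cones by the shadow.

This paper removes the holes from that bound. It is easy to squeeze them out of the plane, but doing so destroys the exactness of the cobordism. The main step is to construct a sheaf quantization of the resulting non-exact Lagrangian.

\subsection{Main results}

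Let $M$ be a closed connected manifold. Let $V\subset T^*(M\times\bR)$ be an exact Lagrangian cobordism with conical ends between $(L_0,\dots,L_{m-1})$ and $(L'_0,\dots,L'_{n-1})$ (Definition~\ref{def:cob}), and let $p\colon T^*(M\times\bR)\to T^*\bR$ be the projection. A \emph{hole} is a bounded component of $T^*\bR\setminus p(V)$. It is \emph{essential} if the projection of some loop in $V$ has non-zero winding number about it. Set
\[
\cA(V)=\operatorname{Area}p(V),\qquad
\Sess(V)=\cA(V)+\operatorname{Area}(\text{essential holes}).
\]
The shadow $\cS(V)$ counts all holes, so $\cA(V)\le\Sess(V)\le\cS(V)$.

We write $\cT(T^*M)$ for the Tamarkin category, $\cT^\theta(T^*M)$ for its version on $M\times\bR/\theta\bZ$, and $d$ for the interleaving distance (Section~\ref{subsec:tam}). As in \cite[Theorem~1.4]{AIL}, we start from a simple sheaf quantization of $V$. Its existence for vanishing Maslov class and relative second Stiefel--Whitney class is \cite[Theorem~1.1]{AIL}. The main theorem is the following.

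\begin{theorem}[see Section~\ref{subsec:bound}]\label{thm:main}
Assume that $V$ has a simple sheaf quantization, and let $\eps>0$.
\begin{enumerate}
\item For every sufficiently small $\theta>0$ there are iterated cones
\begin{equation}\label{eq:cones}
G_-=[G_{L_0}\to\dots\to G_{L_{m-1}}],\qquad G_+=[G_{L'_{n-1}}\to\dots\to G_{L'_0}]
\end{equation}
of simple sheaf quantizations of the ends in $\cT^\theta(T^*M)$ such that
\[
d(G_-,G_+)\le\cA(V)+\eps .
\]
\item There are such iterated cones in $\cT(T^*M)$ with $d(G_-,G_+)\le\Sess(V)+\eps$.
\end{enumerate}
\end{theorem}

The cones depend on $\eps$ and $\theta$. The bound in \cite{AIL} is $d'\le\cS(V)$, for a distance $d'\le d$. The next result shows that (i) is optimal and that it needs the circle-valued category.

\begin{theorem}[see Proposition~\ref{prop:ladder} and Remark~\ref{rem:sharp}]\label{thm:sharp}
In Theorem~\ref{thm:main}~(i), $\cA(V)$ cannot be replaced by $c\,\cA(V)$ with $c<1$. Moreover, for $M=S^1$ there are exact cobordisms $V_\eta$ with vanishing Maslov and Stiefel--Whitney classes such that, as $\eta\to0$, one has $\cA(V_\eta)\to0$ and $\Sess(V_\eta)\to1$, while all iterated cones \eqref{eq:cones} in $\cT(T^*M)$ satisfy $d(G_-,G_+)\ge\frac12-o(1)$.
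\end{theorem}

Thus (i) cannot be obtained by applying the shadow bound to another exact cobordism with the same ends. As an application, we replace the shadow by the area in the intersection inequality of \cite[Theorem~B(a)]{BCS} and \cite[Theorem~1.5]{AIL}, for transverse intersections in a cotangent bundle.

\begin{theorem}[see Section~\ref{subsec:int}]\label{thm:int}
Assume that $V$ has a simple sheaf quantization over $\bF_2$. Let $N\subset T^*M$ be a closed exact Lagrangian transverse to all ends, with $N\cap L_i\cap L_j=\varnothing$ for $i\ne j$. Choose disjoint symplectic balls of radius $r$ centered at the points of $N\cap\bigcup_iL_i$, in which $N$ is the real part and $\bigcup_iL_i$ is the imaginary part. If $\cA(V)<\pi r^2/2$, then
\[
\sum_j\#(N\cap L'_j)\ge\sum_i\#(N\cap L_i).
\]
The constant $\pi r^2/2$ is optimal.
\end{theorem}

For closed ends, the circle-valued category and the hypothesis on $V$ both become unnecessary. Let $\gamma$ be the spectral distance over an arbitrary field.

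\begin{theorem}[see Section~\ref{sec:closed}]\label{thm:closed}
Let $V$ be a connected exact Lagrangian cobordism whose ends are closed. Then $V$ has exactly two ends $L$ and $L'$, their inclusions into $V$ are homotopy equivalences, and
\[
\gamma(L,L')\le\cA(V).
\]
\end{theorem}

Hence every exact cobordism with closed ends is a disjoint union of two-ended ones and has no essential hole. In particular, its number of ends is even.

\subsection{Related work}

The estimates in \cite{CS,BCS,AIL}, and Bisgaard's estimate of spectral numbers \cite{Bis}, are in terms of the filled shadow. We use the cone decomposition of \cite{AIL}, a sheaf version of the one of Biran--Cornea \cite{BC}, but not their shadow inequality.

Circle-valued Tamarkin categories were used for rational Lagrangian immersions by Asano--Ike \cite{AISQ}; see \cite{IK} for the theory over the Novikov ring. Our squeezing has linear flux, so it is a star isotopy in the sense of Shelukhin--Tonkonog--Vianna \cite{STV}. Making a Lagrangian isotopy exact by adding a circle is a form of the suspension construction. We combine it with a rescaling, and then restrict a sheaf to a hypersurface.

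Tanaka \cite{Tanaka} and Su\'arez \cite{Suarez} proved $h$-cobordism theorems for exact cobordisms that are assumed to have two ends. The point of Theorem~\ref{thm:closed} is that no other number of ends occurs. Its proof follows the indecomposability arguments for nearby Lagrangians \cite{FSS,Ab,Gu}, and the full faithfulness arguments for fillings \cite{JT,Li}.

\section{Preliminaries}

Let $\bfk$ be a field. For a manifold $X$ we write $(x;\xi)$ for coordinates on $T^*X$, and $\lambda=\xi\,dx$. The coordinates dual to $s$ and $t$ are $\sigma$ and $\tau$.

\subsection{Microsupports of sheaves}

Let $\Sh(X)$ be the unbounded derived $\infty$-category of sheaves of $\bfk$-vector spaces, and $\MS(F)$ the microsupport. The estimates of \cite{KS} hold in this setting; see \cite[Section~2]{KL}. We use in particular the following facts.
\begin{itemize}
\item The microsupport of a sequential colimit of sheaves $F^k$ lies in the closure of $\bigcup_{k\ge k_0}\MS(F^k)$ for every $k_0$ \cite[Proposition~3.4]{GV}.
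\item If $\MS(F)$ lies in a smooth conical Lagrangian $\Lambda$ over some open set, the microlocal type of $F$ is locally constant along $\Lambda$ up to shift \cite[Section~7.5]{KS}.
\item Non-characteristic restriction to a hypersurface preserves simple sheaves, provided that $\Lambda$ is transverse to the hypersurface and its reduction is injective \cite[Corollary~7.5.13]{KS}.
\end{itemize}

\subsection{Tamarkin category and interleaving distance}\label{subsec:tam}

For $\theta\ge0$ put $S_\theta=\bR/\theta\bZ$, so that $S_0=\bR$. Sheaves on $\bR$ act on $\Sh(X\times S_\theta)$ by convolution $\star$ with proper supports. The projector $P=\bfk_{[0,\infty)}\star(-)$ kills the sheaves microsupported in $\{\tau\le0\}$ and changes nothing microlocally on $\{\tau>0\}$ \cite{Tam,GS}. Its image is $\cT^\theta(T^*X)$, and $\cT=\cT^0$. We set $\MS_+(G)=\MS(G)\cap\{\tau>0\}$.

Let $L\subset T^*X$ be a properly embedded Lagrangian, and $f\colon L\to S_\theta$ a primitive of $\lambda|_L$. Put
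\[
\Lambda_L=\{(x,-f(x,\xi);\tau\xi,\tau)\mid (x,\xi)\in L,\ \tau>0\}.
\]
A \emph{simple sheaf quantization} of $L$ is an object $G\in\cT^\theta(T^*X)$ which, for some primitive, satisfies $\MS_+(G)=\Lambda_L$ and is simple along $\Lambda_L$. The notation $G=[G_0\to\dots\to G_k]$ means that $G$ has a filtration with graded pieces $G_0,\dots,G_k$, where $G_0$ is a quotient and $G_k$ a subobject.

Let $T_c$ be the translation in $t$, and $\tau_c\colon G\to T_cG$ the canonical morphism for $c\ge0$. The pair $(G,G')$ is \emph{$(a,b)$-isomorphic} if there are $\alpha\colon G\to T_aG'$ and $\beta\colon G'\to T_bG$ whose two composites are $\tau_{a+b}$. The distance $d(G,G')$ is the infimum of $a+b$.

\begin{lemma}\label{lem:cut}
Let $G\in\cT^\theta(T^*(X\times\bR_s))$, and suppose that on $\MS_+(G)$ the ratio $\sigma/\tau$ stays in a compact subset of $(a,b)$. Let $\Gamma\subset\bR^2$ be the cone polar to $\Gamma^\circ=\{a\tau\le\sigma\le b\tau\}$. Then $\bfk_\Gamma\star G\simeq G$. In particular $\MS(G)\subset\Gamma^\circ$, so $\sigma=0$ on $\MS(G)\cap\{\tau=0\}$.
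\end{lemma}

\begin{proof}
By pulling back we may assume $\theta=0$. Let $Q$ be the cone of $\bfk_\Gamma\star G\to G$. By the microlocal cut-off lemma, $\MS(\bfk_\Gamma\star G)\subset\Gamma^\circ$, and $\MS(Q)$ misses the interior of $\Gamma^\circ$. Convolution creates no directions $(\sigma,\tau)$ outside the closure of those of $G$; see \cite[Section~4]{GS} for both facts. Hence $\MS(Q)\subset\{\tau\le0\}$ and $Q\simeq PQ\simeq0$.
\end{proof}

We write $G_r$ for the restriction of $G$ to $\{s=r\}$. The next lemma is a variant of \cite[Proposition~4.15]{AI}.

\begin{lemma}\label{lem:strip}
Let $J$ be an open interval, $g>0$ a smooth function on $J$, and $G\in\cT^\theta(T^*(M\times J))$. If $\sigma_0\le\sigma/\tau\le\sigma_0+g(s)$ on $\MS_+(G)$, then for $r<r'$ in $J$,
\[
\inf_c d(G_r,T_cG_{r'})\le\int_r^{r'}g(s)\,ds .
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the integral. A linear shear in $(s,t)$ makes $\sigma_0=0$. Change the coordinate $s$ by a diffeomorphism $J\to\bR$ whose derivative is at least $g$, with equality on $[r,r']$. We may then assume $J=\bR$, $[r,r']=[0,\ell]$ and $0\le\sigma/\tau\le1$. After a further shear and an arbitrarily small increase of $\ell$, Lemma~\ref{lem:cut} applies with $(a,b)=(0,1)$.

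Consequently $G_r\simeq\pi_!(\bfk_{Z_r}\star G)$ for all $r$, where $Z_r=\{(s,t)\mid t\ge\max(0,s-r)\}$, the convolution is in $t$ only, and $\pi$ forgets $s$. The closed inclusions
\[
Z_\ell\supset Z_0\supset T_\ell Z_\ell\supset T_\ell Z_0
\]
give morphisms $G_\ell\to G_0\to T_\ell G_\ell\to T_\ell G_0$, in which both consecutive composites are $\tau_\ell$.
\end{proof}

We also need the cone decomposition, for a connected manifold $Y$.

\begin{theorem}[{\cite[Section~4.1]{AIL}}]\label{thm:cone}
Let $F\in\cT(T^*(Y\times\bR_s))$ and $s_*>0$. Suppose that on $\MS_+(F)$ one has $\sigma/\tau\in\{0,\dots,m-1\}$ for $s\le-s_*$, and $\sigma/\tau\in\{0,\dots,n-1\}$ for $s\ge s_*$. Then over $s\le -s_*$,
\[
F\simeq[\pi_0^{-1}F^0\to\dots\to\pi_{m-1}^{-1}F^{m-1}]
\]
for some $F^i\in\cT(T^*Y)$, where $\pi_i(y,s,t)=(y,t+is)$. The same holds over $s\ge s_*$, in the reverse order.
\end{theorem}

Only the $i$-th piece has microsupport on $\{\sigma=i\tau>0\}$. So if $F$ is a simple sheaf quantization of a cobordism, the $F^i$ are simple sheaf quantizations of its ends.

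\subsection{Sheaf quantization of Hamiltonian isotopy}

A Hamiltonian $H_z$ on $T^*X$ lifts to the homogeneous Hamiltonian $\tau H_z(x,\xi/\tau)$ on $\{\tau>0\}$. When $H$ has compact support, the lifted flow acts on sheaves by Guillermou--Kashiwara--Schapira \cite{GKS}. We remove the support condition by a colimit, as in Kuo's wrapping \cite{Kuo}.

\begin{lemma}\label{lem:gks}
Let $H_z$, $z\in[0,1]$, be a bounded Hamiltonian on $T^*X$ whose flow exists for all $z$. If $F\in\cT(T^*X)$ is simple along $\MS_+(F)=\Lambda_L$, then the image of $\Lambda_L$ under the lifted flow is $\MS_+(F')$ for a simple $F'\in\cT(T^*X)$.
\end{lemma}

\begin{proof}
Adding a constant to $H$ only translates the image in $t$. After this and a change of time, we may assume that $H\ge0$ is defined for $z\in\bR$ and vanishes for $z\notin(0,1)$. Let $H^k=\chi_kH$, where $\chi_k$ is an increasing, exhausting sequence of compactly supported cut-off functions.

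By \cite{GKS} there is a sheaf $F^k$ on $X\times\bR_z\times\bR_t$ which equals $F$ for $z\le0$, and for which $\MS_+(F^k)$ is the Lagrangian movie of $\Lambda_L$ under $H^k$. Since $H^k\le H^{k+1}$, the linear interpolation between them gives a continuation morphism $F^k\to F^{k+1}$, which is the identity for $z<0$ \cite[Remark~3.9 and Proposition~4.8]{GKS}. Let $F^\infty$ be the colimit.

On any compact set, the flows of $H^k$ and $H$, and their inverses, agree for large $k$. Hence $\MS_+(F^\infty)$ lies in the movie of $\Lambda_L$ under $H$. Every component of this smooth Lagrangian meets $\{z<0\}$, where $F^\infty$ is simple. So $F^\infty$ is simple along the whole movie. It is constant in $z$ for $z>1$, and we take $F'=P(F^\infty|_{z=2})$.
\end{proof}

\section{Sheaf quantization of squeezed cobordism}

\subsection{Squeezing the projection}

Fix a Riemannian metric on $M$. From now on $\xi$ denotes the fiber coordinate of $T^*M$.

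\begin{definition}\label{def:cob}
An \emph{exact Lagrangian cobordism with conical ends} is a properly embedded exact Lagrangian $V\subset T^*M\times T^*\bR$ such that:
\begin{enumerate}
\item $V$ equals $\bigcup_{i=0}^{m-1}L_i\times\{\sigma=i\}$ over $s\le-1$, and $\bigcup_{j=0}^{n-1}L'_j\times\{\sigma=j\}$ over $s\ge1$, where the ends $L_i$ and $L'_j$ are non-empty;
\item $\sigma$ is bounded on $V$, and $\xi\partial_\xi$ is tangent to $V$ where $|\xi|$ is large.
\end{enumerate}
\end{definition}

A cobordism that is conical in the whole cotangent bundle and has bounded $\sigma$, as in the shadow estimate of \cite{AIL}, satisfies (ii). The set $p(V)$ is closed. A primitive $f\colon V\to\bR$ of $\lambda$ is invariant under $\xi\partial_\xi$ for large $|\xi|$, so it is bounded when $s$ is bounded.

Fix $C$ with $|\sigma|<C$ on $V$, and let $Q=(-1,1)\times(-C,C)$. For a smooth function $b\colon T^*\bR\to[0,1)$ with compact support in $Q\setminus p(V)$, set
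\[
B(s,\sigma)=\int_{-C}^\sigma b(s,\sigma')\,d\sigma',\qquad g(s)=\int_{-C}^C(1-b(s,\sigma))\,d\sigma .
\]
The map $(s,\sigma)\mapsto(s,\sigma-B)$ is a diffeomorphism of the plane. It is symplectic near $p(V)$, and is the identity for $|s|\ge1$. The \emph{squeezed cobordism} is the embedded Lagrangian
\[
V^b=\{(x,\xi,s,\sigma-B(s,\sigma))\mid(x,\xi,s,\sigma)\in V\}.
\]
It has the same ends as $V$, and its projection lies in the strip
\begin{equation}\label{eq:strip}
-C\le\sigma\le-C+g(s).
\end{equation}

\begin{lemma}\label{lem:squeeze}
Let $\eps>0$. For $\theta=0$ and for every sufficiently small $\theta>0$, one can choose $b$ so that $p^*(B\,ds)=dw$ for some $w\colon V\to S_\theta$, and
\[
\int_{-1}^1g(s)\,ds\le
\begin{cases}\cA(V)+\eps&(\theta>0),\\ \Sess(V)+\eps&(\theta=0).\end{cases}
\]
\end{lemma}

\begin{proof}
We have $\int_{-1}^1g=\operatorname{Area}Q-\int b$, and all holes lie in $Q$. Since $d(B\,ds)=b\,d\sigma\wedge ds$, the form $p^*(B\,ds)$ is closed on $V$. Its period on a loop is, up to sign, the sum over the holes $O$ of $\int_Ob$ times the winding number about $O$.

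For $\theta=0$, let $b$ approximate the indicator function of the complement in $Q$ of $p(V)$ and the essential holes, with support in that open set. All periods then vanish.

For $\theta>0$, first choose $b$ with $\int b\ge\operatorname{Area}(Q\setminus p(V))-\eps/2$. Its support meets finitely many holes, say $k$. Multiply $b$ on each of them by a constant in $[0,1]$ so that its integral there lies in $\theta\bZ$. This can be done with a total loss of at most $k\theta$.
\end{proof}

\subsection{Sheaf quantization}

\begin{theorem}\label{thm:quant}
Assume that $V$ has a simple sheaf quantization $F\in\cT(T^*(M\times\bR))$. Let $\theta$ and $b$ be as in Lemma~\ref{lem:squeeze}, and let $1<s_1<2$. There is $G\in\cT^\theta(T^*(M\times(-2,2)))$ such that:
\begin{enumerate}
\item $G$ is a simple sheaf quantization of a Lagrangian which equals $V^b$ over $[-1,1]$ and satisfies $|\sigma|<C$ elsewhere;
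\item $G_{-s_1}$ and $G_{s_1}$ are iterated cones of the form \eqref{eq:cones}.
\end{enumerate}
\end{theorem}

We will apply Lemma~\ref{lem:gks} as follows. Let $Y$ be $\bR_s$ or $\bR_s\times S_\theta$. Let $\jmath_z\colon W\to T^*(M\times Y)$ be a smooth family of proper Lagrangian embeddings with $\jmath_z^*\lambda=d\Phi_z$. If a Hamiltonian satisfies
\begin{equation}\label{eq:gen}
H_z\circ\jmath_z=\lambda(\partial_z\jmath_z)-\partial_z\Phi_z,
\end{equation}
then its lifted flow carries the conification of $\jmath_0(W)$ to that of $\jmath_z(W)$.

In both cases below, the momenta in $Y$ are bounded on the images. Moreover, the images and the functions \eqref{eq:gen} are invariant under $\xi\partial_\xi$ for large $|\xi|$, and under $\partial_s$ for large $|s|$. A partition of unity then gives a solution $H$ with the same invariances, which vanishes for large momenta in $Y$. Such an $H$ is bounded. Its flow is complete, because $|\xi|$ and $s$ change at a bounded rate. So Lemma~\ref{lem:gks} applies.

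\begin{proof}[Proof of Theorem~\ref{thm:quant}: the case $\theta=0$]
Take $\jmath_z(x,\xi,s,\sigma)=(x,\xi,s,\sigma-zB)$ on $W=V$, with $\Phi_z=f-zw$. The function \eqref{eq:gen} is $w$. We obtain a simple sheaf quantization of $V^b$, and Theorem~\ref{thm:cone} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}: the case $\theta>0$]
Let $(u;\rho)$ be the coordinates of $T^*S_\theta$. We deform $V\times0_{S_\theta}$ through exact Lagrangians until it contains a rescaled copy of $V^b$, and then cut out this copy.

\smallskip\noindent\textbf{Step 1: A family of non-exact Lagrangians.}
Fix $1<s_*<s_1$. Choose $\chi\colon\bR\to\bR$ with $\chi(s)=s$ for $|s|\le1$, with $0\le\chi'\le1$, and with $\chi'=0$ for $|s|\ge s_*$. Define a function on $V$ by
\[
\bar f=f-\sigma\,(s-\chi(s)).
\]
Since $\sigma$ is locally constant on the ends, $d\bar f=\xi\,dx+\chi'\sigma\,ds$. Hence $\bar f$ is bounded.

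Choose a smooth function $\mu(\rho)\ge\max(1,\rho)$ with $\mu=1$ for $\rho\le0$ and $\mu=\rho$ for $\rho\ge2$. Define $\iota_\rho\colon V\to T^*(M\times\bR)$ by
\[
\iota_\rho(x,\xi,s,\sigma)=\bigl(x,\ \mu\xi,\ s,\ \sigma+(\mu-1)\chi'\sigma-\rho B\bigr).
\]
The $\sigma$-derivative of the last component is $1+(\mu-1)\chi'-\rho b$. It is positive, since $b<1$ and $\chi'=1$ on the support of $b$. So $\iota_\rho$ is a proper embedding, and
\begin{equation}\label{eq:iota}
\iota_\rho^*\lambda=df+(\mu-1)\,d\bar f-\rho\,dw .
\end{equation}

\smallskip\noindent\textbf{Step 2: An exact isotopy.}
Let $h\colon S_\theta\to\bR$ be a smooth function, to be chosen in Step~3. For $z\in[0,1]$ define $\jmath_z\colon V\times S_\theta\to T^*(M\times\bR)\times T^*S_\theta$ by
\[
\jmath_z(v,a)=\bigl(\iota_\rho(v),\ u=a+w(v)-\mu'(\rho)\bar f(v),\ \rho\bigr),\qquad\rho=zh'(a).
\]
A point of the image determines $\rho$, then $v$, then $a$. The same holds for tangent vectors, so $\jmath_z$ is a proper embedding. By \eqref{eq:iota} and $d(\mu-\rho\mu')=-\rho\mu''d\rho$,
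\begin{equation}\label{eq:Phi}
\jmath_z^*(\lambda+\rho\,du)=d\Phi_z,\qquad
\Phi_z=f-\bar f+(\mu-\rho\mu')\bar f+zh(a).
\end{equation}
The coordinates $x$ and $s$ do not depend on $z$. So the function \eqref{eq:gen} is $\rho\,\partial_zu-\partial_z\Phi_z=-h(a)$.

Let $W_z$ be the image of $\jmath_z$. Then $W_0=V\times0_{S_\theta}$ and $\Phi_0=f$, so $W_0$ is quantized by $F\boxtimes\bfk_{S_\theta}$. For $|s|\ge s_*$, the map $\iota_\rho$ does not change $\sigma$, and $\bar f$ and $w$ do not depend on $s$. Thus each $W_z$ is a cobordism in $T^*(M\times S_\theta)\times T^*\bR$, with ends at the same heights as those of $V$.

Lemma~\ref{lem:gks} gives a simple sheaf quantization $\cF$ of $W_1$ with primitive $\Phi_1$. By Theorem~\ref{thm:cone}, the sheaves $\cF_{\pm s_1}$ are iterated cones of simple sheaf quantizations of the ends of $W_1$.

\smallskip\noindent\textbf{Step 3: Restriction to $t=0$.}
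We now work over $|s|<2$. By \eqref{eq:Phi}, $|\Phi_1-h(a)|$ is bounded there by a constant $D$ that does not depend on $h$. Choose $h$ so that $\{|h|\le D\}$ consists of two arcs, on which $h'=\kappa$ and $h'=-\kappa$ respectively, for some $\kappa\ge2$. Let $a_0$ be the zero of $h$ on the first arc. Define an exact functor with values in $\cT^\theta$ by
\[
\cR(E)=P(E|_{t=0}),
\]
where $P$ is now the projector in the variable $u$.

On $\Lambda_{W_1}\cap\{t=0\}$ we have $\Phi_1=0$. Hence $\rho=\pm\kappa$, and the $du$-component of the covector is $\pm\kappa\tau\ne0$. So $\{t=0\}$ is non-characteristic for $\cF$. By Lemma~\ref{lem:cut}, applied in the variable $u$ on the universal cover, the covectors of $\MS(\cF)$ with $\tau=0$ have no $du$-component. Only the part with $\rho=\kappa$ therefore contributes to $\MS_+(\cR\cF)$.

On that part $\mu=\kappa$ and $\mu'=1$, so $\Phi_1=f-\bar f+\kappa(a-a_0)$. For each $v$, the equation $\Phi_1=0$ has exactly one solution $a$ on the first arc, and this solution is transverse. At this solution
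\[
u=-f^*(v),\qquad f^*=\bar f+\kappa^{-1}(f-\bar f)-w-a_0 .
\]
By \eqref{eq:iota}, $f^*$ is an $S_\theta$-valued primitive of the embedded Lagrangian
\[
V^*=\kappa^{-1}\iota_\kappa(V)=\Bigl\{\Bigl(x,\ \xi,\ s,\ \frac{1+(\kappa-1)\chi'}{\kappa}\,\sigma-B\Bigr)\Bigr\}.
\]
It follows that $G=\cR\cF$ is a simple sheaf quantization of $V^*$. This Lagrangian has the properties in (i).

The same computation at $s=\pm s_1$ shows that $\cR$ sends each graded piece of $\cF_{\pm s_1}$ to a simple sheaf quantization of the corresponding end of $V$. Since $\cR$ is exact and commutes with restriction in $s$, we get (ii).
\end{proof}

\section{Area of projection and interleaving distance}

\subsection{The distance bound}\label{subsec:bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:squeeze} with $\eps/2$, and let $G$ be given by Theorem~\ref{thm:quant}. We have $g=2C$ for $|s|\ge1$, so the Lagrangian quantized by $G$ projects into the strip \eqref{eq:strip}. By Lemma~\ref{lem:strip},
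\[
\inf_c d(G_{-s_1},T_cG_{s_1})\le\int_{-1}^1g(s)\,ds+4C(s_1-1).
\]
Take $s_1$ close to $1$, and set $G_-=G_{-s_1}$ and $G_+=T_cG_{s_1}$ for a suitable $c$. The translation only changes the primitives of the ends.
\end{proof}

\subsection{An essential hole}

We use the trace of a Lagrangian surgery \cite[Section~6.1]{BC}. If two curves $K,K'\subset T^*S^1$ cross once, the trace is a cobordism with ends $K$, $K'$ and $K\#K'$, having a single $1$-handle. Its projection can be taken to be a tripod together with an arbitrarily small disk at the vertex. Away from the crossing, it is the union of the products of $K$ and of $K'$ with the paths that run from their legs to the third leg. The cyclic order of the legs determines which of the two smoothings occurs.

Let $M=\bR/4\bZ$, and let $q_j=(j,\frac14)\in T^*M$ for $j=1,\dots,4$. Choose embedded arcs $A_1,\dots,A_4$, indexed cyclically, as follows. The arc $A_j$ follows the circle $\{\xi=\frac14\}$ through $q_j$ until it is within $\eta$ of the walls $x=j\pm\frac12$. Near the wall $x=j+\frac12$, the arcs $A_j$ and $A_{j+1}$ either both turn up or both turn down. They cross once and end in vertical rays.

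One smoothing of this crossing joins the two horizontal parts into a graph, and leaves a narrow U-shaped component. We denote it by $A_j\#A_{j+1}$. By turning up or down at the wall, we can make it either of the two types of surgery.

In $T^*\bR$ take the ladder with rails $\sigma=0$ and $\sigma=1$, and rungs at $s=\pm\alpha/2$, where $\alpha$ is close to $1$. Label the left rung by $A_4$, the right rung by $A_2$, and the rails as follows.
\[
\begin{array}{c|ccc}
&\text{left}&\text{middle}&\text{right}\\\hline
\sigma=1&L_1=A_2\#A_3&A_2\#A_3\#A_4&L'_1=A_3\#A_4\\
\sigma=0&L_0=A_4\#A_1&A_1&L'_0=A_1\#A_2
\end{array}
\]
At each of the four vertices, one label is the surgery of the other two at a single crossing. Each wall is used at exactly one vertex, so we can choose the directions at the walls to match the cyclic orders. Gluing four traces, of size $o(1)$ as $\eta\to0$, to products over the edges gives an embedded Lagrangian $V_\eta$.

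\begin{proposition}\label{prop:ladder}
For some $\alpha=1+o(1)$, the Lagrangian $V_\eta$ is an exact cobordism with conical ends and with vanishing Maslov and Stiefel--Whitney classes. It satisfies $\cA(V_\eta)=o(1)$ and $\Sess(V_\eta)=1+o(1)$. All iterated cones \eqref{eq:cones} in $\cT(T^*M)$ satisfy $d(G_-,G_+)\ge\frac12-o(1)$.
\end{proposition}

\begin{proof}
The surface $V_\eta$ consists of four strips, one for each $A_j$, joined cyclically by four handles. So it is homotopy equivalent to a circle. Near $q_j$ it is the product of $A_j$ with a path $\delta_j$ from left to right. Here $\delta_1$ and $\delta_3$ are the lower and upper rails, $\delta_2$ descends the right rung, and $\delta_4$ climbs the left rung.

A generating loop runs forward along $\delta_1$, from $q_1$ to $q_2$ in $L'_0$, backward along $\delta_2$, and from $q_2$ to $q_3$ in $L_1$. It continues forward along $\delta_3$, from $q_3$ to $q_4$ in $L'_1$, backward along $\delta_4$, and from $q_4$ to $q_1$ in $L_0$. The tangent line has zero total rotation along each of these eight paths. So the Maslov class vanishes. The surface is then orientable, and it has no second cohomology.

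On this loop $\int\xi\,dx=1+o(1)$ and $\int\sigma\,ds=-\alpha+o(1)$. We choose $\alpha$ to make the sum zero. The loop winds once about the middle of the ladder, which gives the value of $\Sess$.

Near the fiber over $x=j$, each of $L_0\cup L_1$ and $L'_0\cup L'_1$ is a single graph through $q_j$. Let $f_-$ and $f_+$ be the primitives on these unions that are used in $G_-$ and $G_+$. By Lemma~\ref{lem:cut} in the variable $x$, the restriction of $G_\pm$ to $\{x=j\}$ is a shift of $\bfk_{[-f_\pm(q_j),\infty)}$. If $(G_-,G_+)$ is $(a,b)$-isomorphic, the four numbers $D_j=f_-(q_j)-f_+(q_j)$ therefore lie in an interval of length $a+b$. But
\[
D_1-D_2+D_3-D_4=\int\xi\,dx=1+o(1),
\]
with the integral over the loop above. Hence $2(a+b)\ge1-o(1)$.
\end{proof}

This example does not determine the best coefficient of the essential holes in Theorem~\ref{thm:main}~(ii). It leaves a factor of two.

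\subsection{Application to Lagrangian intersection}\label{subsec:int}

In this subsection $\bfk=\bF_2$ and $\theta>0$. Let $F_N$ be Guillermou's quantization of $N$, recalled in Section~\ref{subsec:nearby}. Let $G\in\cT^\theta(T^*M)$ be an iterated cone of simple sheaf quantizations of Lagrangians transverse to $N$, and let $\tilde G$ be its pull-back to $M\times\bR$. Consider the $\theta$-periodic persistence complex
\[
\cB_c(N,G)=\Hom(F_N,T_c\tilde G).
\]
Its inverse limit as $c\to-\infty$ is zero, because the colimit of $T_cF_N$ as $c\to+\infty$ is zero.

The cone of $\cB_{c-\eps}\to\cB_c$ is computed by a compactly supported sheaf, since $F_N$ is constant for $t\gg0$. For small $\eps$ it is $\Gamma(\{\tau>0\};\mu hom(F_N,T_c\tilde G))$ \cite[Section~4]{Ike}. For a single simple sheaf, each transverse intersection point contributes one dimension when $c$ equals its action modulo $\theta$, and nothing otherwise.

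Thus $\cB$ is a complete complex of representations of a cyclic quiver, with finitely many jumps of finite dimension. It decomposes into finitely many bars per period; compare \cite{UZ}. Let $e(N,G)$ be the number of endpoints of bars in one period, which is the total dimension of the jumps. For the cones \eqref{eq:cones},
\begin{equation}\label{eq:count}
e(N,G_-)=\sum_i\#(N\cap L_i),\qquad e(N,G_+)\le\sum_j\#(N\cap L'_j).
\end{equation}
The equality holds because there are no triple points, so that $G_-$ is simple at every intersection point. The inequality follows from the filtration.

If $(G,G')$ is $(a,b)$-isomorphic, then the image of $\tau_{a+b}$ on the cohomology of $\cB(N,G)$ is a subquotient of a translate of the cohomology of $\cB(N,G')$, and conversely. Hence the numbers of infinite bars agree, and in each degree the lengths of the $k$-th longest finite bars differ by at most $a+b$. By Hamiltonian stability \cite{AI}, the same argument shows that these lengths vary continuously under a Hamiltonian isotopy of $N$.

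\begin{lemma}\label{lem:bars}
In the situation of Theorem~\ref{thm:int}, every finite bar of $\cB(N,G_-)$ has length at least $\pi r^2/2$.
\end{lemma}

\begin{proof}
We move the actions without changing the intersection points; compare the persistence arguments in \cite{DRS}. In one of the balls, replace the real part by
\[
\{\zeta v\mid\zeta\in\beta,\ v\text{ a real unit vector}\}.
\]
Here $\beta$ is an embedded arc from $0$ to $r$ in the right half of the disk of radius $r$. It lies on the real axis near its endpoints and meets the imaginary axis only at $0$. This is an exact deformation of $N$ supported in the ball, and it creates no intersection point. It changes the action of the center by the signed area between $\beta$ and the real axis. This area can be any number in $(-\pi r^2/4,\pi r^2/4)$.

Let $\delta<\pi r^2/2$. We obtain a Hamiltonian isotopy $N^z$, $z\in[-1,1]$, with $N^0=N$, which changes the actions of the points of even degree by $z\delta/2$ and those of odd degree by $-z\delta/2$.

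By \eqref{eq:count}, the total number of finite bars of $\cB(N^z,G_-)$ is constant. The number in each degree is lower semicontinuous, so it is constant too. The length $\ell(z)$ of the $k$-th longest finite bar in a given degree is therefore positive and continuous.

The two endpoints of a bar come from intersection points of consecutive degrees. So $\ell(z)$ lies in a fixed discrete set translated by $\pm z\delta$, where the sign depends only on the degree. By continuity $\ell(z)=\ell(0)\pm z\delta$. Positivity on $[-1,1]$ gives $\ell(0)>\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
By Theorem~\ref{thm:main}~(i), choose cones with $d(G_-,G_+)<\pi r^2/2$. By Lemma~\ref{lem:bars}, $\cB(N,G_+)$ has at least as many finite bars as $\cB(N,G_-)$. The numbers of infinite bars are equal. The inequality now follows from \eqref{eq:count}. Optimality is shown in the next remark.
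\end{proof}

\begin{remark}\label{rem:sharp}
Let $N$ be the zero section of $T^*S^1$. Let $L$ be the graph of $d\phi$, where $\phi$ is a Morse function with successive critical values $-10,1,0,10$. The four bounded regions between $N$ and $L$ have area at least $1$. So disks as in Theorem~\ref{thm:int} exist whenever $\pi r^2/2<1$.

Two of the four critical points can be removed by adding to $\phi$ a function $\psi$ of oscillation $1+\eps$. Let $V$ be the graph of the differential of $\phi(x)+\beta(s)\psi(x)$, with $\beta$ increasing from $0$ to $1$. Then $\cA(V)=1+\eps$, and the intersection inequality fails for $V$. So the threshold in Theorem~\ref{thm:int} is optimal. By the proof above, so is the coefficient of $\cA(V)$ in Theorem~\ref{thm:main}~(i). Together with Proposition~\ref{prop:ladder}, this proves Theorem~\ref{thm:sharp}.
\end{remark}

\section{Cobordisms with closed ends}\label{sec:closed}

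\subsection{Closed exact Lagrangians}\label{subsec:nearby}

We use the following results of Abouzaid, Kragh and Guillermou \cite{Ab,Kragh,Gu}. A non-empty closed exact Lagrangian $L$ in the cotangent bundle of a closed connected manifold $M$ is connected. Its Maslov class vanishes, and $L\to M$ is a homotopy equivalence. Given a primitive, there is a unique simple sheaf $F_L$ whose microsupport off the zero section is $\Lambda_L$, and which is $0$ for $t\ll0$ and $\bfk_M$ for $t\gg0$. The spectral distance is $\gamma(L,L')=\inf_cd(F_L,T_cF_{L'})$; see \cite{GV}.

We also use the doubling theorem, due to Guillermou \cite{Gu}, in the form with unbounded coefficients \cite{NS,KL}. Let $\Lambda$ be the conification of a closed Legendrian in $J^1X$, and let $\cG$ be a global object of the Kashiwara--Schapira stack of $\Lambda$. For small $u>0$ there is a sheaf on $X\times\bR$, with microsupport off the zero section in $\Lambda\cup T_u\Lambda$, whose microlocalization along $\Lambda$ is $\cG$. By \cite{GKS} this remains true as long as $u$ is smaller than the length of every Reeb chord.

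Morphisms will be computed as follows. Let $J$ be an open interval, and let $F_1,F_2$ be sheaves on $M\times J\times\bR_t$ that vanish for $t\ll0$. Suppose that their microsupports off the zero section lie in the conifications of Lagrangians that are proper over $J$, with primitives $f_1$ and $f_2$. Define a sheaf on $J\times\bR_c$ by
\[
\cH=q_*\cHom(\mathrm{pr}^{-1}F_1,a^{-1}F_2),\qquad a(x,s,t,c)=(x,s,t-c),
\]
where $\mathrm{pr}$ forgets $c$ and $q$ forgets $(x,t)$. Adjunction and the cut-off isomorphism $\bfk_{(-\infty,0)}[1]\star F_1\simeq F_1$ give
\begin{equation}\label{eq:H}
\Gamma(U\times(c,\infty);\cH)\simeq\Hom(F_1|_U,T_cF_2|_U)
\end{equation}
for open $U\subset J$. By \cite[Propositions~5.4.4 and~5.4.14]{KS}, every non-zero covector of $\MS(\cH)$ is a positive multiple of
\begin{equation}\label{eq:SSH}
(\sigma(v_2)-\sigma(v_1))\,ds-dc\quad\text{at the point}\quad(s,\ f_2(v_2)-f_1(v_1)),
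\end{equation}
where $v_1$ and $v_2$ are points of the two Lagrangians with the same $(x,\xi,s)$. The direction $t\to+\infty$ causes no difficulty, as both sheaves are constant in $t$ there. The same formulas hold without the variable $s$.

\begin{lemma}[cf.~\cite{Gu}]\label{lem:hom}
Let $L$ and $L'$ be closed exact Lagrangians. Let $E,E'\in\Sh(M\times\bR)$ vanish for $t\ll0$, with microsupports off the zero section in $\Lambda_L$ and $\Lambda_{L'}$. Denote by $E_+$ and $E'_+$ the local systems on $M$ obtained for $t\gg0$.
\begin{enumerate}
\item If $\Lambda_L\cap T_c\Lambda_{L'}=\varnothing$ for all $c>0$, then $\Hom(E,E')\simeq\Hom(E_+,E'_+)$.
\item If $\Lambda_L\cap T_c\Lambda_{L'}=\varnothing$ for all $c\le0$, then $\Hom(E,E')=0$.
\item One has $E\simeq F_L\otimes E_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:H} and \eqref{eq:SSH}, we may replace $E'$ by $T_cE'$, with $c\gg0$ in (i) and $c\ll0$ in (ii). In (i) we may then replace $E$ by the pull-back of $E_+$. In (ii) we may replace $T_cE'$ by the pull-back of $E'_+$, and the proper direct image of $E$ to $M$ is zero. Both claims follow by adjunction.

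Since $L$ is embedded, (i) applies with $L'=L$. It gives a morphism $F_L\otimes E_+\to E$ which is the identity for $t\gg0$. By (i) again, its cone has no non-zero endomorphism, so the cone is zero.
\end{proof}

\subsection{The number of ends}

\begin{theorem}\label{thm:two}
A connected exact Lagrangian cobordism with closed ends has exactly two ends.
\end{theorem}

\begin{proof}
We work over $\bfk=\bF_2$. Rerouting the rays in the plane changes neither the topology nor the exactness of $V$. So we may assume that $V\cap\{s\ge-1\}$ is compact, and that over $s\le-1$ there are $k$ ends $L_i\times\{\sigma=i\}$, $0\le i<k$. By Gromov's theorem \cite{Gromov} we have $k\ge1$.

On the $i$-th end $f=f_i+is$, so its front is $t=-f_i+i|s|$. Fix $s_0\ll0$, so that these fronts are far apart for $s\le s_0$. Put $J=(s_0-1,\infty)$.

\smallskip\noindent\textbf{Step 1: A sheaf with no choice of grading.}
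Take $R\gg|s_0|$. Let $\chi$ be a smooth function that is even about $s=-R$, has $\chi'>0$ for $s>-R$, and equals $s$ for $s\ge-R+1$. Replace $f_i+is$ by $f_i+i\chi(s)$ over $-R\le s\le-1$. The resulting front and its mirror image in $\{s=-R\}$ define a closed Legendrian in $J^1(M\times\bR)$. Its Reeb chords lie over $s=-R$ and have length at least $R-O(1)$.

Over $\bF_2$, local simple objects of the Kashiwara--Schapira stack are unique up to shift and have no automorphisms. So the direct sum of all local simple objects is a global object $\cG$. Its microstalk has one-dimensional cohomology in every degree.

Apply the doubling theorem to $\cG$, with $u$ larger than the height of the front over $J$, and then apply $P$. Over $J$, the two fronts are separated by a slab. The sheaf is locally constant on this slab and is zero for $s\gg0$, so it vanishes there. The part below the slab is a sheaf $F$ on $M\times J\times\bR$ with microlocalization $\cG$. Its microsupport off the zero section is $\Lambda_V$, and it vanishes for $s\gg0$ and for $|t|\gg0$.

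\smallskip\noindent\textbf{Step 2: Restriction to a slice.}
Let $E$ be the restriction of $F$ to $s=s_0-\frac12$. We claim that for every complex $\cL$ of local systems on $M$,
\begin{equation}\label{eq:ff}
\Hom(F\otimes\cL,F)\simeq\Hom(E\otimes\cL,E).
\end{equation}
Form $\cH$ with $F_1=F\otimes\cL$ and $F_2=F$. Since $V\cap\{s\ge-1\}$ is compact and embedded, $f$ is Lipschitz on it for the ambient distance, with some constant $C_0$. Let $v_1,v_2\in V$ have the same $(x,\xi,s)$, and suppose that $\nu=\sigma(v_2)-\sigma(v_1)\ge0$. The Lipschitz bound for $s\ge-1$, and the linearity of $f$ in $s$ on the ends, give
\[
f(v_2)-f(v_1)\le\nu(s+1+C_0)\le\nu(s-s_0),
\]
provided that $s_0\le-1-C_0$.

By \eqref{eq:SSH}, no non-zero covector of $\MS(\cH)$ is therefore conormal to a line $c=\eps+\nu(s-s_0)$ with $\eps>0$ and $\nu\ge0$. None is conormal to a vertical line either. For small $\eps$, the sheaf $\cH$ is locally constant near $(s_0,\eps)$, and its support in $\{s\ge s_0\}$ is compact. Rotate a ray issuing from $(s_0,\eps)$ from the horizontal to the vertical position. The non-characteristic deformation lemma \cite[Proposition~2.7.2]{KS} gives
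\[
\Gamma(J\times(\eps,\infty);\cH)\simeq\Gamma((s_0-1,s_0)\times(\eps,\infty);\cH).
\]
Let $\eps\to0$. By \eqref{eq:H}, restriction to $(s_0-1,s_0)$ is an isomorphism on morphisms. Over that interval the front is the movie of a Legendrian isotopy, so restriction to a slice is fully faithful \cite[Proposition~3.12]{GKS}. This proves \eqref{eq:ff}.

\smallskip\noindent\textbf{Step 3: A diagram of local systems.}
Choose $t_{-1}<t_0<\dots<t_{k-1}$ so that, in the slice, the front of $L_i$ lies between $t_{i-1}$ and $t_i$. Let $E'$ be $E$ or $E\otimes\cL$. Let $X_i(E')$ be the proper direct image to $M$ of $E'_{(-\infty,t_i]}$, which is the local system $E'|_{t=t_i}$. These form a diagram
\[
X(E')=(X_{k-1}\to\dots\to X_0\to X_{-1}=0).
\]
The sheaf $E'$ has a filtration with graded pieces $E'_i=P(E'_{(t_{i-1},t_i]})$. The piece $E'_i$ is microsupported over $L_i$, and $(E'_i)_+$ is the fiber of $X_i\to X_{i-1}$.

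By Lemma~\ref{lem:hom}, morphisms from an $i$-th piece to a $j$-th piece are morphisms between these fibers if $i\le j$, and are zero if $i>j$. The same holds for their diagrams, since the diagram of an $i$-th piece is constant in indices at least $i$ and zero below. Induction on the filtrations gives
\begin{equation}\label{eq:diag}
\Hom(E\otimes\cL,E)\simeq\Hom(X(E)\otimes\cL,X(E)).
\end{equation}
Put $Q_i=(E_i)_+$. By Lemma~\ref{lem:hom}~(iii), $E_i\simeq F_{L_i}\otimes Q_i$. So the stalks of $Q_i$ are the microstalks of $F$, and have one-dimensional cohomology in every degree.

\smallskip\noindent\textbf{Step 4: A projector.}
Fix $x_0\in M$. The stalk $X(E)_{x_0}$ is a non-zero complex of representations of a linear quiver. It is therefore a direct sum of shifted interval modules. Let $e$ be the projector onto one summand. Since $X_{k-1}(E)=0$, the projector $e$ acts non-trivially on $H^d(Q_i)_{x_0}$ for exactly two pairs $(i,d)$, and they have different $i$.

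Let $\cL$ be the local system that corepresents the stalk at $x_0$. Its stalk at $x$ is the chain complex of the space of paths from $x_0$ to $x$. The projector $e$ corresponds to a morphism $X(E)\otimes\cL\to X(E)$. By \eqref{eq:ff} and \eqref{eq:diag}, it comes from a morphism $F\otimes\cL\to F$.

At a point $v\in V$ over $x\in M$, this morphism induces maps on microstalks
\[
H^d(\cG_v)\otimes H^0(\cL_x)\to H^d(\cG_v).
\]
Here $H^d(\cG_v)$ is one-dimensional, and $H^0(\cL_x)$ has a basis formed by the homotopy classes of paths from $x_0$ to $x$. Let $\tilde V\to V$ be the covering whose fiber over $v$ consists of pairs of a degree of the microstalk and such a homotopy class. The maps above define a locally constant function $\tilde V\to\bF_2$.

Over $L_i$, the covering $\tilde V$ is a disjoint union of copies of the universal cover of $L_i$, indexed by $d\in\bZ$. The induced morphism $E_i\otimes\cL\to E_i$ is the tensor product of $F_{L_i}$ with a morphism $Q_i\otimes\cL\to Q_i$, by Lemma~\ref{lem:hom}. Evaluate at a point of $L_i$ over $x_0$ and at the constant path. We find that the value of the function on the $d$-th copy is the scalar by which $e$ acts on $H^d(Q_i)_{x_0}$.

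The set where the function equals $1$ is thus a non-empty union of components of $\tilde V$, and it has points over exactly two ends. Since $V$ is connected, this set surjects onto $V$. Hence $k=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By Theorem~\ref{thm:two} there are two ends $L$ and $L'$. Reroute them so that one is negative and the other positive, both at height $0$. This adds only arcs to $p(V)$ and does not change $\cA(V)$. After a linear symplectic rescaling of the plane, $V$ is cylindrical for $|s|\ge1$.

Glue $V\cap\{|s|\le2\}$ to its image under $(s,\sigma)\mapsto(4-s,-\sigma)$. The result is a closed exact Lagrangian $\hat V\subset T^*(M\times\bR/8\bZ)$, so its projection to the base is a homotopy equivalence. Folding the circle shows that the projection of $V\cap\{|s|\le2\}$ to $M\times[-2,2]$ is a retract of this map. It is therefore a homotopy equivalence, and so are the inclusions of $L$ and $L'$.

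In particular every loop in $V$ is homotopic into an end, so $\Sess(V)=\cA(V)$. Let $V^b$ be given by Lemma~\ref{lem:squeeze} with $\theta=0$. It is exact. Double it in the same way, and restrict Guillermou's sheaf for the double to $|s|<2$. By uniqueness, its slices at $s=-1$ and $s=1$ are translates of $F_L$ and $F_{L'}$. Lemma~\ref{lem:strip} and \eqref{eq:strip} give $\gamma(L,L')\le\cA(V)+\eps$ for every $\eps>0$.
\end{proof}

\end{document}
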